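\documentclass[aps,physrev,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\lso{$\rm \alpha\text{-}Li_{2}SO_{4}$}
\newcommand{\Dtr}{D_{\mathrm{tr}}}
\newcommand{\Drot}{D_{\mathrm{rot}}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Ox}{\mathrm{O}}
\newcommand{\Su}{\mathrm{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Two-Way Coupling of Cation and Anion Dynamics in Solid Electrolytes: Exact Results for Isotopic Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Variable-mass simulations of \lso\ recently showed that lithium translation and sulfate rotation each respond to the other. We prove that this two-way coupling is general. For essentially any smooth pair force field, at any temperature, changing the mass of any species changes both diffusivities. This holds for Newtonian dynamics at all but isolated averaging times, and for the long-time diffusivities of Langevin dynamics at all but isolated damping strengths. At strong damping a heavier species always slows both motions, and the activation energies necessarily depend on mass. For finite-range forces we obtain, under stated conditions, lower bounds on both directions of the coupling that are independent of system size. The sign of the coupling is not universal: we exhibit a weakly damped rotor model in which slowing the anion accelerates the cation by an arbitrarily large factor.
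\end{abstract}

\maketitle

\section{Introduction}

Ions in a solid electrolyte travel through a host that is itself in motion. In rotor phases such as \lso, molecular anions tumble on their lattice sites while cations diffuse between them. Whether the tumbling drives the diffusion, as the \textit{paddle-wheel} picture suggests, has been argued for decades~\cite{Jansen,Zhang,Jun}.

Atomic masses offer a clean test, because they alter the dynamics and leave all classical configurational averages unchanged~\cite{Ferrario,Harada}. Wang, Goodwin and Famprikis~\cite{WGF} varied the lithium and oxygen masses in simulations of \lso\ and followed the translational and rotational diffusivities, $\Dtr$ and $\Drot$. They distinguished four scenarios: no coupling (I), coupling in one direction only (II and III), and coupling in both directions (IV). Their data select scenario IV, with each motion assisting the other, and give a mass-dependent activation energy for lithium diffusion. This evidence concerns one force field and one cell size. It leaves open whether other materials could realise scenarios II or III, and whether faster anions must give faster cations.

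Related theory mostly concerns Brownian dynamics. The variational formula for self-diffusion~\cite{Spohn,Osada} implies that raising the mobility of one species cannot slow another, but it allows the effect to be zero. Dean and D\'emery~\cite{Dean} calculated the effect of a fluctuating medium on a tracer at weak coupling, in the adiabatic limit, and in a two-body model, where the frozen medium gives the slowest diffusion. Mutual acceleration is also seen in simulated colloidal mixtures~\cite{Yukawa}.

Here we treat the many-body problem with inertia and with no expansion in the interaction strength. We prove that scenarios I--III are excluded, apart from isolated values of the averaging time or damping. We then show that both directions of the coupling survive in the bulk, and that inertia can reverse its sign. The work is entirely analytical. The tools are collected under Methods and the main proofs are in the Appendices.

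\section{Results and Discussion}

\subsection{Dynamics under Isotopic Substitution}

We use the species labels of $\rm Li_2SO_4$, although the arguments do not depend on its stoichiometry. A periodic cubic cell holds $N$ atoms, forming at least two formula units. The potential energy $U(q)$, in units of $k_{\rm B}T$, is smooth and invariant under inversion. We write the velocity of atom $i$ as $\eps_ip_i$, with $\eps_i=(k_{\rm B}T/m_i)^{1/2}$, and take
\begin{equation}
\dot q_i=\eps_ip_i,\qquad
\dot p_i=-\eps_i\nabla_iU-\gamma\eps_ip_i+\sqrt{2\gamma\eps_i}\,\zeta_i ,
\label{eom}
\end{equation}
where the $\zeta_i$ are independent unit white noises. At $\gamma=0$ these are Newton's equations. For $\gamma>0$ they describe Langevin dynamics with damping rates proportional to the thermal speeds. This choice preserves the Newtonian property that a common scaling of all masses only rescales time. Brackets denote averages with the canonical weight $e^{-U-|p|^2/2}$, which contains no masses.

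Translation is measured by the velocity component $\dot x_1$ of a tagged cation. Rotation is measured by a smooth odd function $n$ of the vector joining two atoms of one anion, with $\av{n^2}=1$. One may think of a component of an S--O bond or of an O--O edge; for a rigid tetrahedron these have the same autocorrelation function by symmetry. With $G_f(z)=\int_0^\infty e^{-zt}\av{f(0)f(t)}\,\dd t$, we define
\begin{equation}
\Dtr(z)=G_{\dot x_1}(z),\qquad \frac{1}{z+2\Drot(z)}=G_n(z).
\label{defs}
\end{equation}
Here $1/z$ is the averaging time, and $z=0$ gives the long-time diffusivities. For exponential orientational decay, $\Drot$ is the quantity used in Ref.~\cite{WGF}.

We need one non-degeneracy condition on the forces.

\medskip\noindent\textbf{Condition (F).} \textit{For each atom $j$, and for a dense set of positions of the other atoms, the sum $\sum_{i\ne j}\xi_i\cdot\nabla_iU$ is independent of $q_j$ only if all the constant vectors $\xi_i$ vanish.}\medskip

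Appendix~\ref{appA} shows that (F) holds whenever $U=\sum_{i<j}v_{ij}(q_i-q_j)$, where each periodic pair term has cubic symmetry and is not a finite Fourier sum. This covers the force field of Ref.~\cite{WGF}, including its Ewald and bond terms, once it is smoothed at contact and at the cutoffs.

\subsection{Translation--Rotation Coupling Is Two-Way}

Let the masses $m'$ be obtained from $m$ by making any one species heavier, by any amount. Write $\Delta=D(m)-D(m')$, where $D$ is either $\Dtr$ or $\Drot$.

\medskip\noindent\textbf{Result 1.} \textit{If (F) holds, then at every temperature:}

\textit{(a) For Newtonian dynamics, $\Delta\neq0$ for all $z>0$ except isolated values, and $\Delta>0$ for all large $z$.}

\textit{(b) For the long-time diffusivities, $\Delta\ne0$ for all $\gamma>0$ except isolated values, and $\Delta>0$ for all large $\gamma$.}

\textit{(c) The strong-damping limit $\bar D=\lim_{\gamma\to\infty}\gamma D(0)$ exists. Its exponents $b_\alpha=\partial\ln\bar D/\partial\ln m_\alpha$ obey}
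\begin{equation}
-\tfrac12<b_\alpha<0\quad(\alpha=\Li,\Su,\Ox),\qquad b_\Li+b_\Su+b_\Ox=-\tfrac12 .
\label{range}
\end{equation}

Thus $\Dtr$ responds to the oxygen mass and $\Drot$ to the lithium mass, and no choice of pair interactions in the class above removes either response. The sum in Eq.~\eqref{range} is ordinary dimensional scaling; the content of (c) lies in the strict inequalities. Their origin is simple. At strong damping, $-2b_\alpha$ is the share of the dissipation carried by species $\alpha$ in the flow associated with the diffusive mode. A species with no share would have to exert forces that never affect this flow, and (F) forbids that.

For comparison, Ref.~\cite{WGF} reports $b_{\rm tr,\Li}=-0.32$ and $b_{\rm rot,\Ox}=-0.37$ at 1000\,K. Its coupling slopes of $0.61$ and $1.43$ then give $b_{\rm tr,\Ox}\simeq-0.23$ and $b_{\rm rot,\Li}\simeq-0.22$. All four lie between $-1/2$ and $0$, although the Li and O exponents already add to $-0.55$ for translation and $-0.59$ for rotation. The comparison is only indicative, since these are fits to inertial simulations over wide ranges of mass.

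\subsection{Coupling in the Bulk Limit}

A nonzero response in a finite cell might still vanish as $N\to\infty$, as the contribution of centre-of-mass drift does. To exclude this, consider a sequence of growing cells with the following properties.

(B1) Atoms that are not in the same anion interact through fixed, smooth, radial potentials of finite range that depend only on species. We write $v_\Ox$ and $v_\Su$ for the Li--O and Li--S potentials, and assume $v_\Ox\not\equiv0$. All anions have the same internal energy, a function of relative coordinates whose derivatives of each positive order are bounded independently of $N$.

(B2) Let $\mathcal N$ count the atoms in a ball of radius $r$, centred at a fixed displacement from a given atom. For every $r$ and $\lambda$, $\av{e^{\lambda\mathcal N}}$ is bounded independently of the atom, the displacement and $N$.

(B3) For some $r_0$, the probability that a given cation has a whole anion within distance $r_0$ stays bounded away from zero.

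The last two are static assumptions: the material neither collapses nor separates into its constituents. Bounds of type (B2) are familiar for superstable interactions~\cite{Ruelle}. In this subsection $n$ is, up to normalisation, a fixed compactly supported function of an O--O edge.

\medskip\noindent\textbf{Result 2.} \textit{Assume (B1)--(B3). Consider the response of $\Dtr$ to the anion mass (S and O scaled together) and that of $\Drot$ to the cation mass. The following hold in all sufficiently large cells, with constants $c>0$ independent of $N$.}

\textit{(a) For Newtonian dynamics and any fixed $0<z_1<z_2$, both responses satisfy $\max_{z_1\le z\le z_2}|\Delta|\ge c$.}

\textit{(b) At strong damping, $b_{\rm tr,\Su}+b_{\rm tr,\Ox}\le-c$.}

\textit{(c) At strong damping, $b_{\rm rot,\Li}\le-c$, provided that $\bar D_{\rm rot}$ stays bounded away from zero and that, for some constant $C$, the Fourier transforms obey}
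\begin{equation}
|\hat v_\Su(k)|\le C|\hat v_\Ox(k)|\quad\textit{on a set of wavevectors of infinite volume.}
\label{hard}
\end{equation}

The first proviso says that the bulk material is a rotor phase. The second says that the Li--O interaction is no smoother than the Li--S one. No assumption of weak coupling or low density is made. The constants are not optimised, and serve only to establish that the coupling is a bulk property.

\subsection{Coupling Reversal at Weak Damping}

Result 1 fixes the sign of $\Delta$ only at short times or strong damping. To see why, take a cation with coordinate $x$ in a channel whose wells are modulated by a rotor of angle $\theta$ and moment of inertia $I$:
\begin{equation}
U(x,\theta)=-V(1+\kappa\cos\theta)\sin^2\pi x,\qquad V>0,\quad0<\kappa<1 .
\label{toy}
\end{equation}
Both coordinates obey Eq.~\eqref{eom}, with $I$ as the mass of $\theta$.

\medskip\noindent\textbf{Result 3.} \textit{For every $V$ and $\kappa$, and all sufficiently small $\gamma>0$, the long-time diffusivity satisfies}
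\begin{equation}
\liminf_{I\to\infty}\Dtr>\lim_{I\to0}\Dtr .
\label{reverse}
\end{equation}
\textit{The ratio of the two sides can be made arbitrarily large by the choice of $\kappa$, $V$ and $\gamma$.}\medskip

A slow rotor therefore gives the faster cation. At weak damping, transport occurs through long flights above the barriers, and a flight loses less energy per period when the wells are shallow. A slow rotor holds a shallow orientation for a whole flight. A fast rotor presents its free-energy surface, which favours the deep wells.

The proof of Result 1(b) for $\Dtr$ also applies to Eq.~\eqref{toy}, because $\partial_xU$ depends on $\theta$ wherever $\sin2\pi x\neq0$. For a fixed pair of sufficiently light and heavy rotors, $\Delta$ is thus negative at some weak damping and positive at strong damping. It vanishes in between, so the exceptional values allowed in Result 1(b) occur in this model. It also follows that a frozen framework need not give a lower bound on the diffusivity when inertia matters.

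\subsection{Coupling and the Activation Energy}

Consider finally the apparent activation energy $E_{\rm a}=-\partial\ln\bar D/\partial\beta$ at strong damping and fixed volume, where $\beta=1/k_{\rm B}T$. Assume (F), and put $R(\beta)=\bar D(m)/\bar D(m')$. Then
\begin{equation}
\int_0^\beta\left[E_{\rm a}(m')-E_{\rm a}(m)\right]\dd\beta'=\ln\frac{R(\beta)}{R(0)} .
\label{Ea}
\end{equation}
This is an integrated form of the relation between $E_{\rm a}$ and $b$ noted in Ref.~\cite{WGF}, and Result 1 now fixes its sign.

At $\beta=0$ we have $U=0$, so the atoms are independent. Hence $R(0)=1$ for the response of $\bar D_{\rm tr}$ to $m_\Ox$ and for that of $\bar D_{\rm rot}$ to $m_\Li$. Equation~\eqref{range} gives $R(\beta)>1$ for $\beta>0$, so the integral is positive. For the response of $\bar D_{\rm tr}$ to $m_\Li$, we have $R(0)=(m'_\Li/m_\Li)^{1/2}>R(\beta)$, so the integral is negative. In this temperature average, heavier oxygen raises the lithium activation energy and heavier lithium lowers it. These are the two signs found in Ref.~\cite{WGF}.

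Moreover, $R$ is real-analytic in $\beta$, because the elliptic problems~\eqref{cell} that determine it depend analytically on $\beta$. Since $R$ is not constant, $E_{\rm a}(m')\ne E_{\rm a}(m)$ in all three cases, except at isolated temperatures.

\section{Conclusion}

The two-way coupling found in \lso\ follows from a mild condition on the interatomic forces, and for finite-range forces it persists in the bulk under the conditions of Result 2. Its presence alone therefore cannot identify a transport mechanism. The information lies in its size and its sign, and a reversed sign is a signature of inertia.

Some questions remain open. Our Newtonian statements concern finite averaging times; we do not treat their $z\to0$ limit or the Nos\'e--Hoover thermostat used in Ref.~\cite{WGF}. The bulk bounds do not cover unscreened Coulomb forces, and the values of the exponents for a given material still require simulation.

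\section{Methods}

Let $\|\cdot\|$ be the canonical root-mean-square norm, $a_i=\partial/\partial p_i$, and $a_i^*=p_i-a_i$ its adjoint. The generator of Eq.~\eqref{eom} is
\begin{equation}
L=A-\gamma B^*B,\qquad A=\sum_i\eps_i(p_i\cdot\nabla_i-\nabla_iU\cdot a_i),\qquad Bu=(\eps_i^{1/2}a_iu)_i ,
\end{equation}
and $A$ is antisymmetric. Let $\mathcal S$ denote the smooth functions, periodic in $q$, that together with all their derivatives grow at most polynomially in $p$. We use two published results.

First, for $\gamma>0$ and $f\in\mathcal S$ with $\av f=0$, the equation $-Lu=f$ has a unique mean-zero solution $u=\int_0^\infty e^{tL}f\,\dd t$, and $u\in\mathcal S$. This is Theorem 2.2 of Ref.~\cite{LMS}, due to Talay and Kopec. Dividing $q_i$ and $p_i$ by $\eps_i^{1/2}$ brings Eq.~\eqref{eom} to the form used there. It follows that
\begin{equation}
G_f(0)=\av{fu}=Q(u),\qquad Q(u)\equiv\gamma\|Bu\|^2 .
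\end{equation}

Second, let $d_\gamma[Y]$ be the diffusivity of a single coordinate with $\eps=1$ in a smooth potential $Y$ of period one and maximum zero. Hairer and Pavliotis~\cite{HP} proved that
\begin{equation}
\lim_{\gamma\to0}\gamma\, d_\gamma[Y]=\frac{\sqrt{2/\pi}}{Z_Y}\int_0^\infty\frac{e^{-E}}{S_Y(E)}\,\dd E ,
\label{HP}
\end{equation}
where $Z_Y=\int_0^1e^{-Y}\dd x$ and $S_Y(E)=\int_0^1\sqrt{2(E-Y)}\,\dd x$. We need this only for a potential with one non-degenerate maximum and minimum per period.

We also use an elementary estimate. If $w,g\in\mathcal S$ and $-Lw=B^*g$, then $\gamma\|Bw\|^2=\av{g\cdot Bw}$, so
\begin{equation}
\|Bw\|\le\|g\|/\gamma .
\label{energy}
\end{equation}
Applying this to $w=u-\tilde u$, for a trial function $\tilde u\in\mathcal S$, gives
\begin{equation}
L\tilde u+f=\sum_ia_i^*\cdot g_i\quad\Longrightarrow\quad
\left|G_f(0)^{1/2}-Q(\tilde u)^{1/2}\right|^2\le\sum_i\frac{\|g_i\|^2}{\gamma\eps_i}.
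\label{trial}
\end{equation}

\appendix

\section{Proof of Result 1}
\label{appA}

\subsection{Pair potentials satisfy (F)}

Fix $j$. The sum in (F) is independent of $q_j$ exactly when
\begin{equation}
\sum_{i\ne j}(\xi_i\cdot k)\,\hat v_{ij}(k)\,e^{\mathrm ik\cdot q_i}=0
\label{fourier}
\end{equation}
for every reciprocal-lattice vector $k\neq0$. For each $i$, choose three linearly independent $k$ with $\hat v_{ij}(k)\ne0$. Choose all $3(N-1)$ vectors in sequence, each longer than the sum of the lengths of its predecessors. This is possible because $\hat v_{ij}$ has unbounded support and the cubic images of any nonzero vector span space. Different subsets of the chosen vectors then have different sums.

For these vectors Eq.~\eqref{fourier} is a square linear system. Expand its determinant by blocks of three columns. Each assignment of triples of vectors to atoms contributes a multiple of $\exp(\mathrm i\sum_i\bar k_i\cdot q_i)$, where $\bar k_i$ is the sum of the triple given to atom $i$. These exponentials are distinct, and the intended assignment has a nonzero coefficient. The determinant is thus a nonzero trigonometric polynomial, so it is nonzero on a dense set.

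\subsection{Strong damping}

Define
\begin{equation}
\mathcal L=\sum_i\eps_i(\nabla_i^2-\nabla_iU\cdot\nabla_i),\qquad
\mathcal E(g)=\sum_i\eps_i\av{|\nabla_ig|^2}.
\end{equation}
Let $\psi$ be the smooth solution, unique up to a constant, of
\begin{equation}
\mathcal L\psi=0,\ \ \psi=x_1+\chi\quad\text{(translation)},\qquad
-\mathcal L\psi=n\quad\text{(rotation)},
\label{cell}
\end{equation}
with $\chi$, respectively $\psi$, periodic. The passage to this limit is standard~\cite{HP,LMS}, and Eq.~\eqref{trial} gives it directly. Writing $p\cdot\nabla=\sum_ip_i\cdot\nabla_i$, we have
\begin{equation}
L(\gamma\psi+p\cdot\nabla\psi)=\mathcal L\psi+\sum_i\eps_i\,a_i^*\cdot\nabla_i(p\cdot\nabla\psi).
\end{equation}
Take $\tilde u=\chi+\gamma^{-1}p\cdot\nabla\psi$ for $f=\dot x_1=Lx_1$, and $\tilde u=\gamma\psi+p\cdot\nabla\psi$ for $f=n$. Then $Q(\tilde u)=\gamma^{\mp1}\mathcal E(\psi)$, and the error bound in Eq.~\eqref{trial} is smaller by a factor of order $\gamma^{-2}$. Hence $\bar D_{\rm tr}=\mathcal E(\psi)$ and $1/(2\bar D_{\rm rot})=\mathcal E(\psi)$, respectively.

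These two quantities are the minimum of $\mathcal E(x_1+g)$ and the maximum of $2\av{ng}-\mathcal E(g)$ over periodic $g$. Differentiating at the optimum gives, in both cases,
\begin{equation}
b_\alpha=-\frac{\eps_\alpha X_\alpha}{2\,\mathcal E(\psi)},\qquad
X_\alpha=\sum_{i\in\alpha}\av{|\nabla_i\psi|^2},\qquad
\mathcal E(\psi)=\sum_\alpha\eps_\alpha X_\alpha .
\label{share}
\end{equation}

Suppose $X_\alpha=0$. Choose an atom $j$ of species $\alpha$ that does not enter the observable. Then $\psi$ is independent of $q_j$, and by Eq.~\eqref{cell} so is $\sum_{i\ne j}\eps_i\nabla_i\psi\cdot\nabla_iU$. Condition (F), with $\xi_i=\eps_i\nabla_i\psi$, forces $\nabla\psi=0$ on a dense set and hence everywhere. But a constant solves neither problem in Eq.~\eqref{cell}. Every $X_\alpha$ is therefore positive, which proves (c).

\subsection{Finite damping}

The diffusivities are analytic in $\gamma$ (compare Ref.~\cite{Pav}). To see this, fix $\gamma_0>0$. By Eq.~\eqref{energy}, $\mathcal T=B(-L_{\gamma_0})^{-1}B^*$ extends to an operator of norm at most $1/\gamma_0$. The equation $-L_\gamma u_\gamma=f$ gives
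\begin{equation}
Bu_\gamma=Bu_{\gamma_0}-(\gamma-\gamma_0)\mathcal TBu_\gamma .
\end{equation}
The resulting geometric series converges for $|\gamma-\gamma_0|<\gamma_0$. Hence $G_f(0)=\gamma\|Bu_\gamma\|^2$ is real-analytic on $\gamma>0$.

Also $G_n(0)>0$, since $Bu=0$ would make $n=-Au$ odd in $p$. Thus $\Delta$ is real-analytic for both diffusivities. By (c) it is positive at large $\gamma$, so its zeros are isolated. This proves (b).

\subsection{Newtonian dynamics}

At $\gamma=0$, $G_f$ is analytic for $\operatorname{Re}z>0$ and obeys $|G_f|\le\|f\|^2/\operatorname{Re}z$. It equals $\int z(z^2+\omega^2)^{-1}\dd\nu(\omega)$, where $\nu\ge0$ is the power spectrum of $f$. For real $z>0$ it is therefore positive and has the usual moment expansion
\begin{equation}
\Big|G_f(z)-\sum_{k=0}^{l-1}(-1)^k\frac{\|A^kf\|^2}{z^{2k+1}}\Big|\le\frac{\|A^lf\|^2}{z^{2l+1}} .
\label{moments}
\end{equation}
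Let $h=x_1$ (so $f=Ah$) or $h=n$ (so $f=h$), and let $\mathcal H$ be the set of atoms that enter $h$.

If the substituted species occurs in $\mathcal H$, the first moment to change is $\|Ah\|^2=\sum_{i\in\mathcal H}\eps_i^2\av{|\nabla_ih|^2}$. It decreases strictly with mass, which gives $\Delta>0$ at large $z$.

Otherwise put $\Phi=\sum_{i\in\mathcal H}\eps_i^2\nabla_ih\cdot\nabla_iU$. The functions $Ah$ and $A^2h$ involve only masses and momenta in $\mathcal H$, and $A^2h$ depends on the other positions only through the term $-\Phi$. Hence the other masses enter $A^3h$ only through $-\sum_{j\notin\mathcal H}\eps_jp_j\cdot\nabla_j\Phi$. Cross terms vanish on averaging over $p_j$, so Eq.~\eqref{moments} gives
\begin{equation}
G_f(z;m)-G_f(z;m')=(\eps_\alpha^2-\eps_\alpha'^2)K_\alpha\times
\begin{cases}z^{-5}+O(z^{-7}),&f=\dot x_1,\\-z^{-7}+O(z^{-9}),&f=n,\end{cases}
\label{lead}
\end{equation}
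where $K_\alpha=\sum_{j\in\alpha}\av{|\nabla_j\Phi|^2}$. Condition (F), with $\xi_i=\eps_i^2\nabla_ih$, gives $K_\alpha>0$. Again $\Delta>0$ at large $z$, and analyticity proves (a).

\section{Proof of Result 2}
\label{appB}

The tagged atom, labelled 1, is the cation in the case of translation. For rotation it is an oxygen atom, and $n=n(q_1-q_2)$. Let $\mathcal N_r\ge1$ count the atoms within distance $r$ of it. All constants are independent of $N$. We fix the additive constant in the internal energy of an anion so that it is uniformly bounded on bounded sets of relative coordinates.

\subsection{Two static estimates}

By (B1), moving a few atoms through bounded distances changes $U$ by at most a constant times the number of atoms near their paths. This has two consequences. The first is that, for any $g\ge0$,
\begin{equation}
\Big\langle e^{\lambda\mathcal N_r}\sum_{i\ne1}g(q_i-q_1)\Big\rangle\le C\int g ,
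\label{upper}
\end{equation}
with $C$ independent of $g$. To see this, shift atom $i$ by vectors of length at most one. The weighted density at $q_i-q_1=s$ is then bounded by its average over the unit ball about $s$, with an extra factor $Ce^{C\mathcal N}$. Here $\mathcal N$ refers to a fixed ball about $q_1+s$. Summing over $i$ and using (B2) gives a bound uniform in $s$.

The second concerns a fixed, continuous, nonzero function $g\ge0$ of the relative coordinates of a cluster made of one cation and one anion:
\begin{equation}
\Big\langle e^{-\lambda\mathcal N_r}\sum_{\text{clusters}\,\ni\,1}g\Big\rangle\ge c>0 .
\label{lower}
\end{equation}
By (B3) and the equivalence of like ions, the mean number of clusters containing atom 1 with diameter at most $2r_0$ is bounded below. Cover their relative coordinates by finitely many small boxes. For one box, the number $Y$ of clusters in it has $\av Y\ge c$. For any $\lambda'$ and $r'$, the Cauchy--Schwarz inequality and (B2) give
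\[
\av{Ye^{-\lambda'\mathcal N_{r'}}}\ge\av Y^2/\av{Ye^{\lambda'\mathcal N_{r'}}}\ge c' .
\]
Now translate this box, cluster by cluster and with atom 1 fixed, into a region where $g$ is bounded below. The energy changes by at most $C\mathcal N_{r'}$ for large fixed $r'$, and Eq.~\eqref{lower} follows. In particular, the normalising factor of $n$ is bounded above and below.

\subsection{Newtonian dynamics}

By (B1) and (B2), the norms $\|A^kh\|$ with $1\le k\le4$ are bounded. By Eq.~\eqref{lower}, $K_\Ox\ge c$ for translation and $K_\Li\ge c$ for rotation. The relevant integrands are proportional to the squares of
\[
\nabla\partial_xv_\Ox(q_1-q_j)\quad\text{and}\quad
[\nabla\nabla v_\Ox(q_1-q_j)-\nabla\nabla v_\Ox(q_2-q_j)]\nabla_1n ,
\]
and neither vanishes identically, since $v_\Ox$ is nonzero and compactly supported.

Equations~\eqref{moments} and \eqref{lead} now bound $|G_f(z;m)-G_f(z;m')|$ from below at one fixed large $z$. These differences are analytic and locally bounded in $\operatorname{Re}z>0$, uniformly in $N$. If a subsequence tended to zero on $[z_1,z_2]$, Vitali's theorem would make it tend to zero everywhere, which is a contradiction. Since $G_n\le1/z$, the bound transfers from $G_n$ to $\Drot$. This proves (a).

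\subsection{Probe functions}

For any $\delta>0$ there are smooth compactly supported functions $\varphi_0$ and $\varphi_s$ ($s=x,y,z$) on $\mathbb R^3$ with
\begin{equation}
\int\varphi_0=1,\quad\nabla(\varphi_0*v_\Ox)(0)=0,\qquad
\int\varphi_s=0,\quad\nabla(\varphi_s*v_\Ox)(0)=e_s ,
\label{probe}
\end{equation}
such that each satisfies $\int|\nabla(\varphi*v_\Ox)|^2\le\delta^2$. Here $e_s$ is a unit vector and $*$ denotes convolution. Under Eq.~\eqref{hard}, the same bound can be imposed for $v_\Su$.

For $\varphi_0$, take a sufficiently wide radial bump. For $\varphi_s$, take a bounded rotation-invariant set $\Omega$ of wavevectors, away from the origin and from the zeros of $\hat v_\Ox$, and set
\begin{equation}
\hat\varphi_s(k)=-\frac{3\mathrm i(2\pi)^3k_s}{|\Omega|\,k^2\,\hat v_\Ox(k)}\quad\text{on }\Omega,\qquad\hat\varphi_s=0\quad\text{elsewhere}.
\end{equation}
Then $\nabla(\varphi_s*v_\Ox)(0)=e_s$ and $\int|\nabla(\varphi_s*v_\Ox)|^2=3(2\pi)^3/|\Omega|$. The volume $|\Omega|$ can be arbitrarily large, because $\hat v_\Ox$ is analytic and nonzero. Under Eq.~\eqref{hard} we choose $\Omega$ inside the set where that inequality holds. These quantities are continuous under $L^2$ approximation of $\varphi_s$. We may therefore replace $\varphi_s$ by a smooth compactly supported function, odd in coordinate $s$ and even in the other two, and renormalise.

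\subsection{Averaging over one atom}

Let $X=X_\Su+X_\Ox$ for translation and $X=X_\Li$ for rotation, and call the atoms counted in $X$ \textit{substituted}. We have $\mathcal E(\psi)\le C$: for translation $\mathcal E(\psi)\le\mathcal E(x_1)=\eps_\Li$, and for rotation this is assumed. By Eq.~\eqref{share}, it suffices to prove $X\ge c$.

We write $\simeq$ for equality up to an error $C_\delta X^{1/2}$. By Cauchy--Schwarz and (B2),
\begin{equation}
\sum_{j\ \rm substituted}\av{\nabla_j\psi\cdot Y_j}\simeq0\qquad\text{whenever}\quad\sum_j|Y_j|\le C_\delta e^{\lambda\mathcal N_r},
\label{small}
\end{equation}
where $\lambda$ and $r$ may also depend on $\delta$.

Let $j$ be substituted, and let $W$ be a sum of terms of $U$ that includes all those involving $q_j$. As in particle-removal arguments~\cite{Widom}, the weight $e^{W-U}$ is independent of $q_j$. Fix a bump $\eta\ge0$ of unit integral, independent of $\delta$, and put $\eta_j=\eta(q_j-q_1)$.

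For $i\ne j$, let $\Theta_i$ be a smooth vector field, compactly supported in $q_j-q_1$. The field $\Theta_i-\eta_j\int\Theta_i\,\dd q_j$ has zero integral over $q_j$. Integrating one coordinate at a time expresses it as $\sum_s\partial_{js}M_{is}$, where $\partial_{js}$ is component $s$ of $\nabla_j$. The fields $M_{is}$ are compactly supported in $q_j-q_1$, and they and their first derivatives are bounded in terms of those of $\Theta_i$. Integrating by parts, first in $q_j$ and then in $q_i$, gives
\begin{equation}
\Big\langle e^W\nabla_i\psi\cdot\Big(\Theta_i-\eta_j\!\int\!\Theta_i\,\dd q_j\Big)\Big\rangle
=\sum_s\Big\langle e^W\partial_{js}\psi\,\big[\nabla_i\cdot M_{is}-M_{is}\cdot\nabla_i(U-W)\big]\Big\rangle .
\label{swap}
\end{equation}
The right-hand side contains only the gradient of $\psi$ with respect to the substituted atom.

In both uses below, $\Theta_i=\nabla_iw+w\nabla_iW$ for a fixed compactly supported function $w$. Only atoms within a fixed distance of atom 1 contribute, and every factor multiplying $\nabla_j\psi$ is bounded by $C_\delta e^{\lambda\mathcal N_r}$. By Eq.~\eqref{small}, the right-hand side of Eq.~\eqref{swap}, summed over $i$ and $j$, is then $\simeq0$.

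\subsection{Translation}

For each anion choose one oxygen atom $j$. Let $W_j$ collect all terms of $U$ that involve this anion or cation 1. Let $\sigma_j\ge0$ be a fixed smooth bump in the positions of the other four atoms of the anion relative to $q_1$. Put
\begin{equation}
w_j=\sigma_j\,\varphi_x(q_j-q_1),\qquad P=\sum_je^{W_j}\sigma_j\eta_j .
\end{equation}
The function $P$ does not depend on $\delta$. It obeys $P\le Ce^{\lambda\mathcal N_r}$, and $\av P\ge c_0>0$ by Eq.~\eqref{lower}.

Testing $\mathcal L\psi=0$ against $\sum_je^{W_j}w_j$ gives
\begin{equation}
\sum_{i,j}\eps_i\av{e^{W_j}\nabla_i\psi\cdot(\nabla_iw_j+w_j\nabla_iW_j)}=0 .
\label{weak}
\end{equation}
The terms with $i$ in an anion are $\simeq0$. For a cation $i$, the condition $\int\varphi_x=0$ leaves
\[
\int(\nabla_iw_j+w_j\nabla_iW_j)\,\dd q_j=\sigma_j\nabla(\varphi_x*v_\Ox)(q_i-q_1).
\]
Equations~\eqref{probe} and \eqref{swap} therefore yield
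\begin{equation}
\av{P\,\partial_{x_1}\psi}+\Big\langle P\sum_{i\in\Li,\,i\ne1}\nabla_i\psi\cdot\nabla(\varphi_x*v_\Ox)(q_i-q_1)\Big\rangle\simeq0 .
\end{equation}
By Cauchy--Schwarz and Eq.~\eqref{upper}, the second term is at most $C_1\delta$ in magnitude, with $C_1$ independent of $\delta$.

For the first term, note that $e^{W_j-U}\sigma_j\eta_j$ is unchanged when the cation and the anion are translated together along $x$. The derivative of $\psi=x_1+\chi$ under this translation is one plus the derivative of a periodic function, and the latter averages to zero. The anion components of the derivative contribute $\simeq0$. Hence $\av{P\,\partial_{x_1}\psi}\simeq\av P$, and
\begin{equation}
c_0\le C_1\delta+C_\delta X^{1/2}.
\label{final}
\end{equation}
Choosing $\delta=c_0/(2C_1)$ proves (b).

\subsection{Rotation}

Now $j$ runs over the cations, and $W_j$ collects the terms of $U$ that involve $q_j$. Put
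\begin{equation}
w_j=n\,\varphi_0(q_j-q_1)-\sum_{l=1,2}\sum_s(\partial_{ls}n)\,\varphi_s(q_j-q_l),\qquad P=\sum_je^{W_j}\eta_j .
\end{equation}
Test $-\mathcal L\psi=n$ against $\sum_je^{W_j}w_j$. Since $\int w_j\,\dd q_j=n$, the result is Eq.~\eqref{weak} with right-hand side $\av{n^2P}$. By Eq.~\eqref{lower}, this is at least some $c_0>0$ independent of $\delta$.

The terms with $i$ a cation are $\simeq0$. For an anion atom $i$, whose interaction with lithium is $v_i\in\{v_\Ox,v_\Su\}$, the integral of $\nabla_iw_j+w_j\nabla_iW_j$ over $q_j$ is
\begin{equation}
\Xi_i=\nabla_in+n\nabla(\varphi_0*v_i)(q_i-q_1)-\sum_{l,s}(\partial_{ls}n)\nabla(\varphi_s*v_i)(q_i-q_l).
\end{equation}
By Eq.~\eqref{probe}, the terms evaluated at zero argument cancel $\nabla_in$. Each remaining term is a bounded factor times $\nabla(\varphi*v_i)(q_i-q_l)$ with $i\ne l$. Atoms 1 and 2 are a bounded distance apart on the support of $n$. Equation~\eqref{upper}, applied about each of them, thus gives $\av{P^2\sum_i|\Xi_i|^2}\le C\delta^2$, with $C$ independent of $\delta$. By Eq.~\eqref{swap},
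\begin{equation}
\av{n^2P}\simeq\Big\langle P\sum_{i\in\Su,\Ox}\eps_i\nabla_i\psi\cdot\Xi_i\Big\rangle\le C\,\mathcal E(\psi)^{1/2}\,\delta .
\end{equation}
This is again Eq.~\eqref{final}, and (c) follows.

\section{Proof of Result 3}
\label{appC}

Choose the time unit so that $\eps_x=1$. Write $\eps=\eps_\theta\propto I^{-1/2}$ and $p=p_x$, and let $-Lu=p$. An overline denotes the uniform average over $\theta$. The free-energy profile is $F(x)=-\ln\overline{e^{-U}}$. It is a function of $\sin^2\pi x$ with strictly negative derivative, and its maximum is zero. Let $S_\theta$ be the action $S_Y$ for $Y=U(\cdot,\theta)$, and define
\begin{equation}
\Gamma_{\rm fast}=\frac{\sqrt{2/\pi}}{Z_F}\int_0^\infty\frac{e^{-E}}{S_F}\,\dd E,\qquad
\Gamma_{\rm slow}=\frac{\sqrt{2/\pi}}{Z_F}\int_0^\infty e^{-E}\,\overline{S_\theta^{-1}}\,\dd E .
\end{equation}

\subsection{Fast rotor}

Let $u_F(x,p)$ solve $-Lu_F=p$ for the one-dimensional dynamics in $F$. Since $\overline{e^{-U}(\partial_xU-F')}=0$, there is a smooth periodic function $J(x,\theta)$ with $\partial_\theta J-J\partial_\theta U=\partial_xU-F'$. Take $\tilde u=u_F+\eps^{-1}p_\theta J\partial_pu_F$. With $L_x$ the cation part of $L$, direct calculation gives
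\begin{equation}
L\tilde u+p=(p_\theta^2-1)\,\partial_\theta J\,\partial_pu_F-\gamma p_\theta J\partial_pu_F+\eps^{-1}p_\theta L_x(J\partial_pu_F).
\end{equation}
Since $p_\theta^2-1=a_\theta^*p_\theta$ and $p_\theta=a_\theta^*1$, the right-hand side is $a_\theta^*g$ with $\|g\|$ bounded as $\eps\to\infty$. Also $Q(\tilde u)\to d_\gamma[F]$. Equations~\eqref{trial} and \eqref{HP} give
\begin{equation}
\lim_{I\to0}\Dtr=d_\gamma[F],\qquad\lim_{\gamma\to0}\gamma\,d_\gamma[F]=\Gamma_{\rm fast}.
\label{fast}
\end{equation}

\subsection{Slow rotor}

We adapt the energy-dependent test functions of Ref.~\cite{HP}. Let $0\le\omega(E)\le1$ be smooth, nonzero and compactly supported in $E>0$. Put
\begin{equation}
g=\operatorname{sgn}(p)\int_0^{p^2/2+U}\frac{\omega(E)}{S_\theta(E)}\,\dd E ,
\end{equation}
with $g=0$ where the upper limit is negative. Because $U\le0$, $g$ vanishes near $p=0$ and belongs to $\mathcal S$. It is conserved by the undamped cation motion at fixed $\theta$, so $Ag=\eps\,a_\theta^*\partial_\theta g$. Testing $-Lu=p$ against $g$ and using $Q(u)=\Dtr$ gives
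\begin{equation}
\av{\partial_pg}=\gamma\av{\partial_pu\,\partial_pg}+\eps\av{a_\theta u\,\partial_\theta g}
\le\Dtr^{1/2}\left[\gamma^{1/2}\|\partial_pg\|+(\eps/\gamma)^{1/2}\|\partial_\theta g\|\right].
\end{equation}
Changing variables from $p$ to $E$ shows that $\av{\partial_pg}$ and $\|\partial_pg\|^2$ equal the integral defining $\Gamma_{\rm slow}$, with extra factors $\omega$ and $\omega^2$ respectively. Letting $\eps\to0$ and then $\omega\to1$, we obtain for every $\gamma>0$
\begin{equation}
\liminf_{I\to\infty}\gamma\Dtr\ge\Gamma_{\rm slow}.
\label{slow}
\end{equation}

\subsection{Comparison}

Jensen's inequality gives $F\le\overline U$, strictly wherever $\sin\pi x\ne0$. Concavity of the square root then gives $S_F>S_{\overline U}\ge\overline{S_\theta}$. Therefore $\overline{S_\theta^{-1}}\ge1/\overline{S_\theta}>1/S_F$, and $\Gamma_{\rm slow}>\Gamma_{\rm fast}$. Together with Eqs.~\eqref{fast} and \eqref{slow}, this proves Eq.~\eqref{reverse}.

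Finally, let $V\to\infty$ at fixed $\kappa$. Then $F/V\to-(1+\kappa)\sin^2\pi x$, so at each $E$
\[
\frac{S_\theta}{\sqrt V}\to\frac2\pi\sqrt{2(1+\kappa\cos\theta)},\qquad
\frac{S_F}{\sqrt V}\to\frac2\pi\sqrt{2(1+\kappa)} .
\]
Both ratios are at least $(2/\pi)\sqrt{2(1-\kappa)}$ for every $V$. Dominated convergence gives
\begin{equation}
\frac{\Gamma_{\rm slow}}{\Gamma_{\rm fast}}\to\frac1{2\pi}\int_0^{2\pi}\sqrt{\frac{1+\kappa}{1+\kappa\cos\theta}}\,\dd\theta .
\end{equation}
This diverges as $\kappa\to1$, so the ratio of the two sides of Eq.~\eqref{reverse} is unbounded.

\end{document}
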